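# Weak–strong duality in one-dimensional quantum gases at every order of perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly interacting Lieb–Liniger bosons are dual to fermions with a small coupling $\beta=2/c$. Granet, Bertini and Essler regularized these fermions by a weak potential and found that the regulator can be removed through order $\beta^2$. It was later conjectured that this holds at every order. We disprove the conjecture: for the standard profile the fifth order is wrong and the sixth diverges, and no smooth profile with exponential tails avoids a breakdown. We then give regularizations that are correct at all orders and allow both signs of $\beta$. For two particles a smooth potential suffices. For the gas we use a lattice regulator with a single two-body vertex. We prove that every order of its perturbation theory for energy levels and thermal correlation functions has the correct continuum limit, without counterterms. This includes the boson propagator on a ring, and the fermion and density correlators in infinite volume.

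---

The Bose–Fermi mapping [1,2] identifies the Lieb–Liniger (LL) gas [3],

$$H_\beta=-\sum_j\partial_{x_j}^2+2c\sum_{j<k}\delta(x_j-x_k),\qquad \beta=2/c,\tag{1}$$

with the Cheon–Shigehara (CS) gas of spinless fermions, which is free at $\beta=0$. This suggests computing the $1/c$ expansion with fermionic Feynman diagrams. To do so one gives the interaction a range $a$, expands in $\beta$, and sends $a\to0$ in each term. The duality itself, however, concerns the limit $a\to0$ at fixed $\beta$. Since the bare expansion parameter is $\beta/a$, the two procedures agree only if infinitely many power divergences cancel.

The difficulty is already present for two fermions. Their relative wave function is odd and obeys

$$\psi''+k^2\psi=0\quad(x\neq0),\qquad \psi(0^+)=\beta\psi'(0^+),\tag{2}$$

so the phase shift is $\delta=\arctan\beta k$. The regularization of Cheon and Shigehara [4] is not weak at small $\beta$. The derivative pseudopotential [5] is designed for first-order calculations, and the continuum field theory of Ref. [6] needs a three-body coupling. Granet, Bertini and Essler [7] introduced the weak potential

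$$V_{a,\beta}(x)=\frac{\beta\sigma_a''(x)}{x+\beta\sigma_a(x)},\tag{3}$$

with $\sigma_a(x)=\sigma(x/a)$ a smoothed sign function such as $\tanh(x/a)$. They showed that $\psi''+k^2\psi=V_{a,\beta}\psi$ reduces to (2) at fixed $\beta>0$, and verified the cancellations through order $\beta^2$ for the energy and the self-energy. They left open the case $\beta<0$ and the computation of bosonic correlators in the fermionic theory. Granet [8] gave a full proof of the two-body limit. He conjectured that it commutes with the expansion at every order, and gave numerical evidence through order $\beta^4$.

In this Letter we show that the conjecture fails, and we establish all-order results for two other regulators. Throughout, $X^{(n)}$ denotes the coefficient of $\beta^n$ in $X$, and lengths are measured in a fixed unit. Proofs not given in the text are in the Supplemental Material.

*Breakdown at fifth order.* Let $\sigma$ be smooth and odd, with $\sigma'\ge0$, $\sigma'(0)>0$ and $\sigma(\infty)=1$ as in Ref. [7], and let $\sigma''$ decay exponentially. Denote by $\delta_a$ the phase shift of (3).

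**Result 1.** For $n\le4$, $\delta_a^{(n)}\to(\arctan\beta k)^{(n)}$ as $a\to0$. At higher orders

$$\delta_a^{(5)}=\left(\tfrac15+\gamma_5\right)k^5+O(a^2),\qquad \delta_a^{(n)}=\gamma_nk^5a^{5-n}+O(a^{7-n})\quad(n\ge6).\tag{4}$$

There is no such $\sigma$ for which all the constants $\gamma_n$ vanish. If $\sigma$ is concave on $x>0$, as $\tanh$ is, then $(-1)^{n+1}\gamma_n>0$ for every $n\ge5$.

Conjecture 1 of Ref. [8] is therefore false for all these profiles. For $\tanh$ it fails at the first order beyond those tested there. The reason is that the coefficients of $k$ and $k^3$ in $\delta_a$ are polynomials in $\beta$, whereas that of $k^5$ is not (Sec. I).

*A smooth potential valid to all orders.* The obstruction can be avoided by giving up the scaling form $\sigma(x/a)$. Let $\sigma_a$ be the ramp $\max(-1,\min(x/a,1))$, convolved with a smooth even probability density supported in $[-\ell,\ell]$, where $\ell=ae^{-1/a}$. Define $V_{a,\beta}$ by (3) on the support of $\sigma_a''$, and as zero elsewhere. This potential is $O(\beta)$ at fixed $a$. It is smooth for $\beta\ge-a/2$ and for $\beta\le-2a$.

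**Result 2.** For this potential, $\tan\delta_a\to\beta k$ at every fixed real $\beta$, and $\delta_a^{(n)}\to(\arctan\beta k)^{(n)}$ for every $n$.

The proof is in Sec. II. This extends the two-body theorem of Refs. [7,8] to attractive coupling and to all orders.

*The $N$-particle gas.* For the gas we read (3) on the lattice $a\mathbb Z$, with $\sigma_a=\operatorname{sgn}$ and with the second derivative replaced by a second difference. The potential then acts only between nearest neighbours. On a ring of length $L\in a\mathbb N$ the Hamiltonian is

$$H_{a,\beta}=\sum_p\varepsilon_a(p)c_p^\dagger c_p-\frac{2\Delta}{a^2}\sum_xn_xn_{x+a},\qquad \varepsilon_a(p)=\frac{2-2\cos pa}{a^2},\qquad \Delta=\frac{\beta}{a+\beta}.\tag{5}$$

This is an XXZ chain, whose scaling limit to the LL gas is well known [9]. The coupling (5) was obtained by Muth, Fleischhauer and Schmidt [10] as a discretization for numerical work. That limit takes place near $\Delta=1$. What is new here is that the expansion about the free point $\Delta=0$ also has a continuum limit, term by term.

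We take either the fermions or the dual bosons to be periodic. In the second case the fermionic momenta are shifted by $\pi/L$ for even $N$. Restriction to $D_N=\{0\le x_1<\dots<x_N<L\}$ identifies both continuum Fock spaces with $\mathcal F=\bigoplus_NL^2(D_N)$, which is Girardeau's mapping. Lattice states are the functions that are constant on lattice cells and vanish when two particles share a cell. We write $\Pi_a$ for the projector onto them.

**Result 3.** Fix $N$, $L$ and a real $\beta\ne0$. For large $\kappa$, $(H_{a,\beta}+\kappa)^{-1}\Pi_a\to(H_\beta+\kappa)^{-1}$ in operator norm. The same holds in any continuous external potential.

This is a rigorous form of the limit proposed in Ref. [10], and is proved in Sec. III. It shows that (5) respects the duality nonperturbatively.

To see why the divergences cancel we use the Bethe ansatz [11]. An eigenfunction solves the free difference equation together with the contact condition

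$$\Psi(x,x)+\Psi(x+a,x+a)-2\Delta\Psi(x,x+a)=0$$

for each pair of consecutive particles. On $e^{i\lambda x_1+i\nu x_2}$ the left side equals, up to a factor symmetric in $\lambda$ and $\nu$,

$$(a+\beta)\cos\tfrac{a(\lambda+\nu)}2-\beta e^{ia(\nu-\lambda)/2}=a\cos\tfrac{a(\lambda+\nu)}2\,\big[1+\beta u_a(\nu,\lambda)\big],$$

where

$$u_a(\lambda,\nu)=\frac{i\sin\frac{a(\nu-\lambda)}2-2\sin\frac{a\lambda}2\sin\frac{a\nu}2}{a\cos\frac{a(\lambda+\nu)}2}.\tag{6}$$

The ratio $\beta/a$ has disappeared: $u_a$ is analytic at $a=0$, with $u_0=i(\nu-\lambda)/2$. For a set $p=\{p_1,\dots,p_N\}$ of distinct free momenta, the eigenfunction and its energy are

$$\Psi_p=\sum_{P\in S_N}\operatorname{sgn}P\prod_{j<k}\big[1+\beta u_a(\lambda_{P_j},\lambda_{P_k})\big]\,e^{i\sum_j\lambda_{P_j}x_j},\qquad E_p=\sum_j\varepsilon_a(\lambda_j).\tag{7}$$

The boundary condition holds if

$$\lambda_j=p_j+\frac1L\sum_k\Theta(\lambda_j,\lambda_k),\qquad \Theta(\lambda,\nu)=-i\log\frac{1+\beta u_a(\lambda,\nu)}{1+\beta u_a(\nu,\lambda)}.\tag{8}$$

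At $a=0$ these are the LL eigenfunctions and Bethe equations.

**Result 4.** There are absolute constants $r,C>0$ with the following property. If $K\ge\max(|p_1|,\dots,|p_N|,N/L)$, then $E_p(\beta,a)$ is jointly analytic for complex $|\beta|,|a|\le r/K$, and

$$\frac1L\left|E_p^{(n)}(a)-E_p^{(n)}(0)\right|\le C|a|K^4(K/r)^n\quad\text{for all }n.\tag{9}$$

To prove this, take $r$ small and $|\lambda|,|\nu|\le3K$. Then $|u_a|\le CK$ and $|\Theta|\le C|\beta|K$. Cauchy's estimate gives $|\nabla\Theta|\le C|\beta|$ for $|\lambda|,|\nu|\le2K$. Since $N/L\le K$, the right side of (8) is a contraction of the polydisc $\max_j|\lambda_j|\le2K$. Its fixed point is analytic in $(\beta,a)$, is permuted when the $p_j$ are, and satisfies

$$|\lambda_j-p_j|\le C|\beta|K^2.\tag{10}$$

Hence $|E_p|\le CNK^2$. The Schwarz lemma in $a$ and Cauchy's estimate in $\beta$ give (9).

At $\beta=0$, $\Psi_p$ is a nonzero Slater determinant, so the $E_p^{(n)}(a)$ are the Rayleigh–Schrödinger coefficients of (5). By analytic continuation of $\det(H_{a,\beta}-E_p)=0$, the sum of the series is an eigenvalue for every $\beta\neq-a$ in the disc. Thus the energy series has a radius of convergence independent of $a$ and of the volume, although the vertex has a pole at $\beta=-a$. For $\beta<0$ it gives the super-Tonks–Girardeau levels. For the convergence of the ground-state series at $a=0$, see also Ref. [12].

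*Field theory.* Correlation functions involve intermediate states with momenta of order $1/a$, where Result 4 does not apply. Fix $T>0$ and $\mu$, set $S_a(\tau)=e^{-\tau(H_{a,\beta}-\mu N)}\Pi_a$, and consider

$$\mathcal G_{a,L}=\frac{\operatorname{tr}\left[S_a(\tau_1)O_1\cdots S_a(\tau_l)O_l\right]}{\operatorname{tr}S_a(1/T)},\qquad \operatorname{Re}\tau_i>0,\qquad \sum_i\tau_i=\frac1T.\tag{11}$$

The $O_i$ are any fixed operators on $\mathcal F$ with $O_i(N+1)^{-d}$ bounded for some $d$. This includes all polynomials in Fermi or Bose fields smeared with $L^2$ functions. Only $\Pi_aO_i\Pi_a$ enters (11). For the Bose field $\phi$ this is the Jordan–Wigner operator

$$\Pi_a\left[\int g\phi\right]\Pi_a=\sum_x\left(a^{-1/2}\int_x^{x+a}g\right)(-1)^{\sum_{y<x}n_y}\,c_x.\tag{12}$$

Each coefficient $\mathcal G^{(n)}_{a,L}$ is therefore given by free-fermion expectation values. Real-time information is included. For the fermion propagator with $\tau_{1,2}=1/2T\mp it$, the Fourier transform in $t$ is the spectral function divided by $2\cosh(\omega/2T)$.

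The following is our main result.

**Result 5.** For every $n\ge0$:

(a) At fixed $L$, $\mathcal G_{a,L}^{(n)}=\mathcal G_L^{(n)}+O(a^{1/4})$ with $\mathcal G_L^{(n)}$ finite. The exact correlator of (1) equals $\sum_{j\le n}\beta^j\mathcal G_L^{(j)}+O(\beta^{n+1})$ as $\beta\to0^+$.

(b) Let the fermions be periodic, and let each $O_i$ be a Fermi field or a density, smeared with a bounded function of compact support. Then, along integer $L$ and $1/a$, both iterated limits exist and

$$\lim_{a\to0}\lim_{L\to\infty}\mathcal G_{a,L}^{(n)}=\lim_{L\to\infty}\lim_{a\to0}\mathcal G_{a,L}^{(n)}.\tag{13}$$

Both statements also hold for the pressure.

The proof, given in Sec. IV, splits the states at an energy that grows like a power of $\log(1/a)$. Below it, we control the map from Slater determinants to Bethe states in operator norm, at a cost only polynomial in $N$ and $L$. Above it, the Boltzmann factor beats every power of $1/a$. The estimates allow $L$ to grow as $\log^2(1/a)$, which is enough to make finite-size effects negligible.

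*Discussion.* Reproducing the contact condition at fixed coupling does not guarantee that a regulator has a valid perturbation theory. The potentials of Ref. [7] are reliable for two particles through order $\beta^4$, which is consistent with the second-order results obtained there, but they cannot be used to all orders. With (5), the sum of the diagrams of any given order is finite and correct. On a ring this also proves that LL correlators have a $1/c$ expansion to all orders, and (12) expresses the bosonic ones in the fermionic theory. Such expansions have previously been constructed at low orders from form factors [13].

Some questions remain open. Our many-body results use a lattice, and we do not know whether a smooth pair potential can work to all orders for $N\ge3$. The all-order statements rely on integrability, so in a trap we have only Result 3. Finally, we have not controlled the limit $\operatorname{Re}\tau_i\to0$, which is needed for contact terms in Matsubara frequency.

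## References

1. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
2. T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).
3. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
4. T. Cheon and T. Shigehara, Phys. Lett. A **243**, 111 (1998).
5. D. Sen, J. Phys. A **36**, 7517 (2003).
6. Y. Sekino and Y. Nishida, arXiv:2011.11971.
7. E. Granet, B. Bertini and F. H. L. Essler, arXiv:2109.08626.
8. E. Granet, arXiv:2112.14684.
9. B. Golzer and A. Holz, J. Phys. A **20**, 3327 (1987); A. Seel, T. Bhattacharyya, F. Göhmann and A. Klümper, arXiv:0705.3569; B. Pozsgay, arXiv:1108.6224.
10. D. Muth, M. Fleischhauer and B. Schmidt, arXiv:1004.4099.
11. C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966).
12. Z. Ristivojevic, arXiv:2604.24784.
13. E. Granet and F. H. L. Essler, arXiv:2007.15396.
14. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
15. T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

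---

# Supplemental Material

This supplement contains the remaining proofs.

- Section I proves the breakdown for scaling profiles (Result 1).
- Section II treats the rounded ramp (Result 2).
- Section III takes the continuum limit at fixed coupling (Result 3).
- Section IV treats correlation functions (Result 5).

## I. Breakdown for scaling profiles

Set $a=1$ and write $b$ for $\beta/a$. The potential decays exponentially and is analytic in $b$ near $0$. The Jost function is therefore analytic near $(k,b)=(0,0)$, and it equals $1$ at $b=0$. Hence $\delta=\sum_{j\text{ odd}}\delta_j(b)k^j$ is analytic there as well. When $a$ is restored, a term $b^nk^j$ becomes $\beta^nk^ja^{j-n}$.

The zero-energy solution is $f=x+b\sigma$. Writing $\psi'/\psi=f'/f+m/f^2$ gives $m'=-k^2f^2-m^2/f^2$ with $m(0)=0$. Therefore

$$m=-k^2F-k^4\int_0^x\frac{F^2}{f^2}+O(k^6),\qquad F(x)=\int_0^xf^2.$$

The phase shift is the limit of $\arctan(k\psi/\psi')-kx$ as $x\to\infty$. In each Taylor coefficient we may replace $f'$ by $1$, with an exponentially small error. Expanding $\arctan[kf/(1+m/f)]$ gives $\delta_j=d_j(\infty)$, where

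$$d_1=f-x,\qquad d_3=F-\frac{f^3}3,\qquad d_5=\int_0^x\frac{F^2}{f^2}+\frac{F^2}f-f^2F+\frac{f^5}5.$$

These functions vanish at $x=0$, and their derivatives contain the factor $1-f'=-b\sigma'$. Integrating the derivatives,

$$\delta_1=b,\qquad \delta_3=-b\int_0^\infty\sigma'f^2,\qquad \delta_5=-b\int_0^\infty\sigma'\left(\frac{F^2}{f^2}+2fF-f^4\right).\tag{S1}$$

So $\delta_3$ is a cubic with leading term $-b^3/3$, which proves the claim for $n\le4$. The last two terms of $\delta_5$ form a quintic with leading term $b^5/5$. This gives (4), with $\gamma_n$ the coefficient of $b^n$ in $-b\int\sigma'F^2/f^2$.

To compute $\gamma_n$, define

$$s=\frac\sigma x,\qquad w=-x^2s'=\sigma-x\sigma',\qquad M_j(x)=\int_0^xy^2\,[s(y)-s(x)]^j\,dy.$$

With $v=1+bs(x)$ we have $f=xv$. Moreover $F$ is a quadratic polynomial in $v$, with $s^2F=M_2-2v(M_2+sM_1)+O(v^2)$. Up to a polynomial of degree two in $b$,

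$$\frac{F^2}{f^2}=\frac{M_2}{x^2s^4}\left[\frac{M_2}{v^2}-\frac{4(M_2+sM_1)}v\right].$$

Expanding in $b$ gives, for $n\ge5$,

$$\gamma_n=(-1)^n\Lambda[s^{n-4}],\qquad \Lambda[\varphi]=\int_0^\infty\frac{\sigma'M_2}{x^2}\left[\varphi'(s)M_2-4\varphi(s)M_1\right]dx.\tag{S2}$$

Since $M_2'=2wM_1/x^2$, the integrand equals $-(\sigma'/w)\,(\varphi(s)M_2^2)'$ wherever $w\ne0$. Also $(\sigma'/w)'=\sigma\sigma''/w^2$. When the boundary terms vanish, integration by parts yields

$$\Lambda[\varphi]=\int\varphi(s)\,\frac{M_2^2\,\sigma\sigma''}{w^2}\,dx.\tag{S3}$$

Let $[0,x_0]$, with $x_0\ge0$, be the largest initial interval on which $s$ is constant. Then $M_2=0$ on this interval, and $M_2>0$ beyond it.

*Concave profiles.* Here $w'=-x\sigma''\ge0$, so $w>0$ for $x>x_0$. For $y<x$ we have $0\le s(y)-s(x)\le w(x)/y$, and hence $M_2\le xw^2$. The boundary term is thus $O(x^2w^3\sigma')$, which vanishes at $x_0$ and at infinity. Equation (S3) gives $\Lambda[s^{n-4}]<0$, as claimed.

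*General profiles.* Suppose that all $\gamma_n$ vanish. By polynomial approximation in $C^1$, $\Lambda[\varphi]=0$ for every $C^1$ function with $\varphi(0)=0$.

Assume first that $s'(x_c)=0$ for some $x_c>x_0$. Then $\sigma'(x_c)=s(x_c)>0$. Choose $0\le\varphi'\le1$, equal to $1$ within $\eta$ of $s(x_c)$ and to $0$ beyond $2\eta$. We have $\varphi'(s(x))=1$ on an interval around $x_c$ whose length is at least of order $\sqrt\eta$. The first term of (S2) is then at least a positive constant times $\sqrt\eta$, while the second is $O(\eta)$. For small $\eta$ this is a contradiction.

So $s'\neq0$ on $(x_0,\infty)$, and $s$ is a coordinate there. Equation (S3) applies to every $\varphi$ compactly supported in $(0,s(x_0))$, and forces $\sigma''=0$ on $(x_0,\infty)$. Then $\sigma$ is linear everywhere, which contradicts $\sigma(\infty)=1$. This proves Result 1.

Finally, Conjecture 1 of Ref. [8] states that the Taylor coefficients of $\psi(x)$, normalized by $\psi(1)=1$, converge for $x\ne0$ and satisfy (2) order by order. Let $\sin k\ne0$ and $x>0$. Up to errors exponentially small in $1/a$, these are the coefficients of $\cos k(x-1)+\cot(k+\delta_a)\sin k(x-1)$. The conjecture thus requires $\delta_a^{(n)}\to(\arctan\beta k)^{(n)}$ for all $n$, which (4) excludes.

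## II. The rounded ramp

Let $\beta$ be bounded and satisfy $a+|\beta|\le3|a+\beta|$. This covers the complex disc $|\beta|\le a/2$, as well as $\beta>0$ and $\beta\le-2a$.

On $x>0$ the potential is supported in $|x-a|\le\ell$. There $x+\beta\sigma_a=(a+\beta)(1+O(\ell/a))$. If $\chi$ is the smoothing density, it follows that

$$V_{a,\beta}(x)=-\frac{\beta}{a(a+\beta)}\,\chi(x-a)\,\big(1+O(\ell/a)\big),\qquad \int|V_{a,\beta}|\le\frac Ca.$$

Take $\psi=\sin kx/\sin ka$ for $0\le x\le a-\ell$. Iterating the Volterra equation across the layer gives, at $x=a+\ell$,

$$\psi=1+O(\ell/a),\qquad \psi'=k\cot ka-\frac{\beta}{a(a+\beta)}+O(\ell/a^2).$$

Consequently

$$\tan(ka+\delta_a)=\frac{k(a+\beta)}{1+(a+\beta)(k\cot ka-1/a)}+O(\ell/a^2).\tag{S4}$$

Since $k\cot ka-1/a=O(a)$, the fraction tends to $\beta k$ uniformly on bounded sets of complex $\beta$. Its Taylor coefficients therefore converge too. By Cauchy's estimate on $|\beta|\le a/2$, the $n$th coefficient of the error is $O(\ell a^{-n-2})$, which tends to zero. This proves Result 2.

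## III. Continuum limit at fixed coupling

We use the standard variational argument for finite-element approximations. Constants here may depend on $N$, $L$ and $\beta$.

View $D_N$ as the region $x_1\le\dots\le x_N\le x_1+L$, modulo the shift $(x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,x_1+L)$. Its walls are the sets where one of the $N$ gaps vanishes. The quadratic form of (1) is

$$Q(\varphi)=\|\nabla\varphi\|^2+\frac2\beta\,\mathcal B(\varphi),\qquad\varphi\in H^1,$$

where $\mathcal B$ is the integral of $|\varphi|^2$ over the walls, in the $N-1$ independent coordinates.

Let $g(x)$ be the number of gaps equal to $a$ in a lattice configuration $x$. Each such gap forbids two hops, and $(1-\Delta)/a=1/(a+\beta)$. So the form of (5) is $Q_a=\mathcal T_a+\frac2{a+\beta}\mathcal B_a$, with

$$\mathcal T_a=a^{N-2}\sum_{\langle x,x'\rangle}|\psi(x)-\psi(x')|^2,\qquad \mathcal B_a=a^{N-1}\sum_xg(x)|\psi(x)|^2.$$

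The first sum runs over pairs of configurations related by one hop.

The hyperplanes $x_j\in a\mathbb Z$ and $x_j-x_k\in a\mathbb Z$ cut the region where all gaps are at least $a$ into simplices of volume $a^N/N!$. Interpolate $\psi$ linearly on them. Pull the result back by the affine map that fixes the centre of mass and sends each gap $y$ to $a+(1-Na/L)y$. This defines $I\psi\in H^1$, with $\|I\psi\|\le C\|\psi\|$.

On each simplex the partial derivatives are difference quotients along $N$ hops, and each hop belongs to at most $N!$ simplices. Hence

$$\|\nabla I\psi\|^2\le(1+Ca)\,\mathcal T_a(\psi).\tag{S5}$$

Uniformly for $\mathcal T_a(\psi)+\|\psi\|^2\le1$, we also have

$$\|I\psi-\psi\|\to0,\qquad \mathcal B(I\psi)-\mathcal B_a(\psi)\to0.\tag{S6}$$

Indeed, replacing $I\psi$ by a neighbouring vertex value costs $Ca^2\mathcal T_a$ in squared norm in the bulk, and $Ca\mathcal T_a$ on the walls. The integrals then agree with the lattice sums up to factors $1+O(a)$, except within $O(a)$ of a wall (for the bulk) or of an intersection of walls (for $\mathcal B$). These exceptional sets have vanishing measure. Their contribution vanishes uniformly, because a bounded set in $H^1$ is precompact in $L^2$, and so are its traces.

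Combine (S5) and (S6) with the trace inequality $\mathcal B(\varphi)\le\eta\|\nabla\varphi\|^2+C_\eta\|\varphi\|^2$. For either sign of $\beta$, small $a$ and large $\kappa$, this gives

$$Q_a+\kappa\|\psi\|^2\ge\tfrac12\mathcal T_a+\|\psi\|^2.$$

A sequence on which the left side is bounded therefore has a subsequence converging in $L^2$ to some $\varphi\in H^1$, with $Q(\varphi)\le\liminf Q_a$. Conversely, the lattice samples of a smooth $\varphi$ satisfy $Q_a\to Q(\varphi)$, and smooth functions are dense in $H^1$. A continuous external potential preserves both facts.

Now let $h_a\to h$ weakly. By these two facts, the minimizers of $Q_a(\psi)+\kappa\|\psi\|^2-2\operatorname{Re}\langle h_a,\psi\rangle$ converge in norm to the continuum minimizer. That is,

$$(H_{a,\beta}+\kappa)^{-1}\Pi_ah_a\to(H_\beta+\kappa)^{-1}h.$$

Since the limiting resolvent is compact, this implies convergence in operator norm.

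## IV. Correlation functions

Choose the unit of length so that $L\ge1$. Below, $C$ and $m$ may depend on $n,d,T,\mu$ and the times, but not on $a$, $L$ or the cutoff $R$. We take $R$ large and assume

$$L\le R,\qquad a\le R^{-20},\qquad \rho:=R^{-10}.$$

Let $\Omega$ be the family of momentum sets with $|p|^2:=\sum_jp_j^2\le R^2$. Let $\mathcal L\subset\mathcal F$ be the span of the corresponding normalized Slater determinants $e_p$. On $\Omega$ we have $N\le LR\le R^2$, so Result 4 applies with $K=R$.

### A. The map to Bethe states

Let $\xi(x)\in[0,1)$ be the fractional part of $x/a$. For complex $|\beta|,|z|\le\rho$, define $J(\beta,z):\mathcal L\to\mathcal F$ by

$$(Je_p)(x)=L^{-N/2}\,\Psi_p\big(x_1-z\xi(x_1),\dots,x_N-z\xi(x_N)\big),$$

where $\Psi_p$ is given by (7) and (8) with $a$ replaced by $z$. This operator is analytic in $(\beta,z)$, and $J(0,0)$ is the inclusion.

Let $X$ be the set where two particles share a cell. The continuum Bethe states are produced by $J_0=J(\beta,0)$, and the lattice ones by $J_a=(1-1_X)J(\beta,a)$. We claim that, for $|\beta|\le\rho$,

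$$\|J_0-J(0,0)\|\le C/R,\qquad \|J_a-J_0\|\le\sqrt a\,R^3.\tag{S7}$$

Extend an $N$-particle state $\Phi\in\mathcal L$ antisymmetrically to the cube $[0,L)^N$. Write it as $\sum_q\hat\Phi(q)e^{iq\cdot x}$, summing over ordered tuples $q$. With $\lambda=\lambda(q)$ the solution of (8),

$$J\Phi=\sum_q\hat\Phi(q)e^{iq\cdot x}\prod_j(1+h_j)\prod_{j<k}(1+h_{jk}),$$

$$h_j=e^{ix_j(\lambda_j-q_j)-iz\xi(x_j)\lambda_j}-1,\qquad h_{jk}=\beta u_z(\lambda_j,\lambda_k).$$

On expanding the exponential, each $h$ becomes a sum of products of a function of $x$ and a function of $q$. By (10), the sup norms of these products sum to at most $\eta=C\rho R^3$.

Multiply out the at most $N^2$ factors $1+h$, and consider a term containing $j$ of the $h$'s. By Parseval's identity, its norm on the cube is at most $\eta^j\sqrt{N!}\,\|\Phi\|$. The term singles out $i\le2j$ particle labels. It remains antisymmetric in the other $N-i$ coordinates, because permuting $q$ permutes $\lambda(q)$. Its squared norm on $D_N$ is thus at most $1/(N-i)!$ times that on the cube. Its norm on $D_N$ is therefore at most $(N\eta)^j\|\Phi\|$. Summing over terms,

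$$\|J(\beta,z)-J(0,0)\|\le(1+N\eta)^{N^2}-1\le C/R.$$

This is the first bound in (S7). The Schwarz lemma in $z$ then gives $\|J(\beta,a)-J_0\|\le Ca/\rho\le C\sqrt a$.

It remains to remove the set $X$. A trigonometric polynomial $g$ in one variable with frequencies in $[-R,R]$ satisfies $\sup|g|^2\le R\int_0^L|g|^2$. For such polynomials in $N$ variables it follows that $\|1_Xg\|^2\le N^2aR\,\|g\|^2$. The factor $1_X$ is permutation invariant and commutes with functions of $x$. Inserting it in the expansion above gives $\|1_XJ\|\le2\sqrt a\,R^{5/2}$, which completes the proof of (S7).

### B. Low and high energies

Write $\tau'=\operatorname{Re}\tau\in(0,1/T]$, and let $Z\ge1$ be the free continuum partition function. We use the weighted Schatten norm

$$\|A\|_\tau=Z^{-T\tau'}\,\big\|(N+1)^dA\big\|_{1/(T\tau')}.$$

Let $J^\dagger(\beta)=J(\bar\beta)^*$, and let $E_a$ be the diagonal operator $E_p(\beta,a)$ on $\mathcal L$. For the lattice, and likewise for $a=0$, define

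$$P_a=J_a(J_a^\dagger J_a)^{-1}J_a^\dagger,\qquad S_a^R=J_a\,e^{-\tau(E_a-\mu N)}(J_a^\dagger J_a)^{-1}J_a^\dagger.$$

By (S7) the inverse is uniformly bounded, so these operators are analytic for $|\beta|\le\rho$. The proof of Result 4 gives $|E_p-|p|^2|\le CR^5\rho$ and $\|E_a-E_0\|\le CR^5a$. The free operator $e^{-\tau(|p|^2-\mu N)}$ has Schatten norm at most $Z^{T\tau'}$. Hölder's inequality and Cauchy's estimate therefore give

$$\|S_0^{R,(n)}\|_\tau\le CR^m,\qquad \|S_a^{R,(n)}-S_0^{R,(n)}\|_\tau\le C\sqrt a\,R^m.\tag{S8}$$

For the remaining states take $|\beta|\le a^5$. For real $\beta$, $P_a$ is the orthogonal projector onto an invariant subspace of $H_{a,\beta}$. It thus commutes with $H_{a,\beta}$, and by analyticity it does so for complex $\beta$ too. Hence

$$S_a-S_a^R=e^{-\tau(A+W)}(\Pi_a-P_a),$$

$$A=H_{a,0}-\mu N+R^2P_a(0),\qquad W=H_{a,\beta}-H_{a,0}+R^2\big(P_a(\beta)-P_a(0)\big).$$

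Here $\|W\|\le4La+CR^2a^5/\rho\le1$. The operator $A$ is diagonal in the lattice Slater basis. Since $\varepsilon_a(p)\ge2p^2/5$ in the Brillouin zone, its eigenvalues are at least $(|p|^2+R^2)/5-\mu N$, both inside and outside $\Omega$.

Trotter's formula and Hölder's inequality give $\|e^{-\tau(A+W)}\|_1\le e^{|\tau|\|W\|}\operatorname{tr}e^{-\tau'A}$ in each $N$-particle sector. Summing over fermionic occupations,

$$\|S_a-S_a^R\|_\tau\le Ce^{-\tau'R^2/5+CL}\le e^{-\tau'R^2/6}.$$

Cauchy's estimate on $|\beta|\le a^5$, together with (S8), yields

$$\|S_a^{(n)}-S_0^{R,(n)}\|_\tau\le C\left(\sqrt a\,R^m+a^{-5n}e^{-\tau'R^2/6}\right).\tag{S9}$$

### C. Removing the cutoffs

Apply (S9) to $R$ and to $R'\in[R,2R]$, with the same $a\in[e^{-R}/2,e^{-R}]$. This shows that $\|S_0^{R,(n)}-S_0^{R',(n)}\|_\tau\le Ce^{-R/3}$. So the limit $S^{(n)}=\lim_{R\to\infty}S_0^{R,(n)}$ exists, and

$$\|S^{(n)}-S_0^{R,(n)}\|_\tau\le Ce^{-R/3},\qquad \|S^{(n)}\|_\tau\le CL^m.\tag{S10}$$

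Choosing instead $R=\log^2(1/a)$ in (S9) gives $\|S_a^{(n)}-S^{(n)}\|_\tau\le Ca^{1/3}$ for $L\le\log^2(1/a)$.

Divide the numerator and denominator of (11) by $Z$. Since $\sum_iT\operatorname{Re}\tau_i=1$, Hölder's inequality applies to each of their Taylor coefficients. Each is bounded by $CL^m$, and lies within $Ca^{1/3}L^m$ of its limit. The constant term of the denominator tends to $1$. Dividing the two series, we obtain

$$\big|\mathcal G_{a,L}^{(n)}-\mathcal G_L^{(n)}\big|\le Ca^{1/4}\qquad\text{for }1\le L\le\log^2(1/a).\tag{S11}$$

The constant depends on the $O_i$ only through $\|O_i(N+1)^{-d}\|$. Taking the logarithm of the denominator gives the same bound for the pressure.

### D. Identification with the Lieb–Liniger gas

We use the following known result. For $c>0$ and each set $p$, the equations

$$\lambda_j=p_j-\frac2L\sum_k\arctan\frac{\lambda_j-\lambda_k}c$$

have a unique real solution [14], and the corresponding Bethe states form an orthogonal basis [15]. The twisted case follows from the periodic one on multiplying by $e^{i\pi\sum_jx_j/L}$. For real $\beta$ our fixed point is real, so it coincides with this solution.

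Fix $L$, let $\beta\to0^+$, and put $R=\log^2(1/\beta)$. The operator $e^{-\tau(H_\beta-\mu N)}$ differs from $S_0^R$ by the contribution of the states $p\notin\Omega$. From $|\arctan y|\le|y|$ and the Cauchy–Schwarz inequality,

$$|p|\le(1+2\beta N/L)\sqrt{E_p}.$$

If $N\le L/\beta$, then $E_p\ge|p|^2/9$. The omitted states of this kind contribute $O(e^{-\tau'R^2/18})$.

If $N>L/\beta$, then $E_p\ge|p|^2(L/3\beta N)^2$. The momenta are distinct, so $|p|^2\ge N^3/(CL^2)$. Half of this lower bound on $E_p$ thus gives a factor $e^{-N/(C\beta^2)}$. The other half, summed over $p$, gives at most $(C\beta N)^N/N!\le C^N$.

After summing over $N$ with the weight $(N+1)^de^{\tau'\mu N}$, both contributions are smaller than any power of $\beta$. Taylor's theorem for $S_0^R$ on the disc of radius $\rho$, and (S10), now give

$$\Big\|e^{-\tau(H_\beta-\mu N)}-\sum_{j\le n}\beta^jS^{(j)}\Big\|_\tau=O(\beta^{n+1}R^m).$$

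Applying this with $n+1$ in place of $n$ removes the factor $R^m$. Together with Hölder's inequality and (S11), this proves Result 5(a).

### E. Infinite volume

For the operators in Result 5(b), Wick's theorem and the linked-cluster theorem express $\mathcal G^{(n)}_{a,L}$ as a finite sum of diagrams. Every vertex is connected to an external point or, for the pressure, to one vertex fixed at the origin. The propagators are the $L$-periodizations of

$$g(x,t)=\int_{-\pi/a}^{\pi/a}\frac{a\,dp}{2\pi}\,\frac{e^{ipx-t(\varepsilon_a(p)-\mu)}}{1+e^{-(\varepsilon_a(p)-\mu)/T}}.$$

The times $t$ that occur are nonnegative combinations of the $\tau_i$. They satisfy $0\le\operatorname{Re}t\le1/T$ and $|\operatorname{Im}t|\le C\operatorname{Re}t$.

Shift the contour to $p\pm i\kappa$ with $\kappa$ small. The real part of $\varepsilon_a$ changes by $O(\kappa^2)$, and its imaginary part is $O(\kappa\sqrt{\varepsilon_a(p)})$. The denominator stays away from zero and the numerator stays bounded, uniformly in $a$. Hence $|g(x,t)|\le Ce^{-\kappa|x|}$.

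A diagram on the ring differs from its value on the line only through periodic images, or through chains of propagators spanning a distance of order $L$. The vertices and lattice sums supply at most a fixed power of $1/a$. The limit $L\to\infty$ therefore exists, and for some $\kappa'>0$,

$$\big|\mathcal G_{a,L}^{(n)}-\mathcal G_{a,\infty}^{(n)}\big|\le Ca^{-m}e^{-\kappa'L}.\tag{S12}$$

Take $L=\lfloor\log^2(1/a)\rfloor$. For every allowed $a'\in[a/2,a]$, equations (S11) and (S12) give

$$\big|\mathcal G_{a',\infty}^{(n)}-\mathcal G_L^{(n)}\big|\le Ca^{1/4}.$$

Summing over dyadic ranges of $a$ shows that $\mathcal G^{(n)}_{a,\infty}$ converges as $a\to0$. Every large integer $L$ arises in this way, so $\mathcal G_L^{(n)}$ converges to the same limit. This proves Result 5(b).
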